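\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem} \setlist{wide, labelindent=0pt}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\renewcommand{\phi}{\varphi}
\let\epsilon\varepsilon
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cpt}{\operatorname{K}}
\newcommand{\Adj}{\operatorname{L}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\bra}[1]{\langle #1|}
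\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lspan}{span}

\title{Finite ring extensions of simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending Wedderburn's structure theory from $\C$ to an arbitrary simple unital $C^*$-algebra $A$, we prove that every complex algebra containing $A$, and finitely generated as a left and as a right $A$-module, is the direct sum of a nilpotent ideal and a $C^*$-algebra. No norm or involution is assumed. The proof rests on a rigidity theorem for bimodules: every purely algebraic bimodule between simple unital $C^*$-algebras that is finitely generated on both sides is a $C^*$-correspondence of finite index. We also prove versions for non-unital algebras, in terms of Crisp's Frobenius $C^*$-algebras.
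\end{abstract}

\section{Introduction}

A surprising amount of $C^*$-algebra theory is determined by ring theory. Two $C^*$-algebras that are isomorphic as algebras are $*$-isomorphic \cite{Gardner}; two unital $C^*$-algebras that are Morita equivalent as rings are Morita equivalent as $C^*$-algebras \cite{Beer}; and every derivation of a simple unital $C^*$-algebra is inner \cite{Sakai}. In these theorems the algebras are known beforehand to be $C^*$-algebras. Wedderburn's theorem does more: a finite-dimensional complex algebra without nilpotent ideals is a product of matrix algebras, and is therefore a $C^*$-algebra, although the hypotheses mention neither an involution nor positivity.

This paper asks what remains of Wedderburn's theorem when $\C$ is replaced by an arbitrary simple $C^*$-algebra. There are two parallel theories of finite extensions. On the algebraic side one has Frobenius extensions and two-sided adjunctions of bimodules, which were linked by Morita \cite{Morita}. On the analytic side one has the index theory of Jones, Pimsner--Popa and Watatani \cite{Jones,PP,Watatani}, developed for simple $C^*$-algebras by Izumi \cite{Izumi} and for $C^*$-correspondences by Kajiwara, Pinzari and Watatani \cite{KPW}. Clare, Crisp and Higson \cite{CCH} recast the latter theory in terms of adjoint functors, and observed that for unital algebras the algebraic and analytic notions of adjunction agree, provided that the bimodule already carries inner products on both sides. Crisp \cite{Crisp} then introduced Frobenius $C^*$-algebras, proved analogues of Morita's theorems for them, and raised the problem of finding the $2$-category to which the analytic theory properly belongs. Throughout this work the positive structures are part of the data.

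We show that over simple $C^*$-algebras these structures exist automatically. Our main result (Theorem \ref{thm:main}) is this:
\begin{quote}
\emph{Let $A$ be a simple unital $C^*$-algebra, and let $R\supseteq A$ be any complex algebra that is finitely generated as a left and as a right $A$-module. Then the Jacobson radical $J$ of $R$ is nilpotent, and $R=C\oplus J$, where $C$ is a $C^*$-algebra containing $A$ as a $C^*$-subalgebra of finite index.}
\end{quote}
In particular, a simple ring of this kind is a $C^*$-algebra. The theorem depends on a result about bimodules (Theorem \ref{thm:bimodules}):
\begin{quote}
\emph{Let $A$ and $B$ be simple unital $C^*$-algebras. Forgetting the inner product is an equivalence from the category of finite-index $C^*$-correspondences from $A$ to $B$, to the category of all $A$-$B$-bimodules that are finitely generated on both sides. In particular, the latter category is semisimple.}
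\end{quote}
The simple unital cases of the theorems of Gardner and Beer concern the invertible objects of this category, and Sakai's theorem says that the object $A$ has no non-split extension by itself. Among the consequences are that a simple ring related to a simple unital $C^*$-algebra by a two-sided adjunction is itself a $C^*$-algebra; that a simple finite ring extension of a $\mathrm{II}_1$ factor is a $\mathrm{II}_1$ factor; and that a rigid tensor category which acts fully faithfully on the ring underlying a simple unital $C^*$-algebra must be unitarisable. For simple $C^*$-algebras without a unit we prove corresponding results about operator bimodules (Theorems \ref{thm:nonunital-bimodules} and \ref{thm:nonunital-main}). We do not address Crisp's problem for non-simple algebras, over which our main theorem fails; see Remarks \ref{remarks}.

To find an inner product on a bimodule is to solve a similarity problem, in which the similarity has to be found inside a prescribed $C^*$-algebra. For bounded homomorphisms into a finite von Neumann algebra this is always possible \cite{VZ}, which accounts for projective bimodules over $\mathrm{II}_1$ factors. In general it is impossible, even for completely bounded homomorphisms into a von Neumann algebra \cite{Pisier-note}. Haagerup's theorem \cite{Haagerup}, and the recently announced solution of Kadison's similarity problem \cite{OpenAI} (which we do not use), produce similarities only in the algebra of all operators on a Hilbert space. Our method is to construct an inner product with values in the injective envelope $I(B)$, and then to prove that every sub-bimodule of $I(B)$ that is finitely generated on both sides is contained in $B$ (Theorem \ref{thm:integral}). This is the main step of the paper. Injective envelopes were earlier applied to derivations and automorphisms in \cite{HOS}.

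The passage from bimodules to algebras owes much to work on tensor categories. We use the theorem of Giorgetti, Yuan and Zhao \cite{GYZ}, building on \cite{CGGH}, that separable algebras in a rigid $C^*$-tensor category are unitarisable; and we use the familiar construction of $C^*$-algebras from such unitary algebras (cf.~\cite{LR,CHJP}). For algebras in fusion categories and in finite tensor categories, radicals, separability and Wedderburn splittings are treated in \cite{KZ,CSZ,HS}. Our categories have infinitely many simple objects in general, so we give a direct argument. It combines the trace criterion for the radical (cf.~\cite{AK}) with the idea, found in \cite{CSZ}, of passing from the radical of a module category to an ideal in the algebra.

\paragraph*{Plan of the paper.} Section \ref{sec:def} contains the definitions, and examples showing that our hypotheses are needed. Section \ref{sec:envelope} is devoted to the theorem on injective envelopes. In Section \ref{sec:corr} we turn bimodules into $C^*$-correspondences, and in Section \ref{sec:frob} we turn ring extensions into Frobenius $C^*$-algebras. Background results are recalled where they are first needed. No separability is assumed of any $C^*$-algebra.

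\section{Finite bimodules and finite extensions}\label{sec:def}

All algebras are over $\C$, and scalars act in the same way on the two sides of a bimodule. Modules over unital algebras, and inclusions of unital algebras, are unital. An algebra is \emph{semiprime} if it has no non-zero nilpotent ideal. Our basic definition involves no topology:

\begin{definition}\label{def:finite}
Let $A$ and $B$ be unital algebras. An $A$-$B$-bimodule is \emph{finite} if it is finitely generated as a left $A$-module and as a right $B$-module. A \emph{finite extension} of $A$ is an algebra $R\supseteq A$ that is finite as an $A$-bimodule.
\end{definition}

On the analytic side, a \emph{$C^*$-correspondence} ${}_AF_B$ is a right Hilbert $B$-module with a nondegenerate $*$-homomorphism from $A$ to the algebra $\Adj_B(F)$ of adjointable operators. We write $\Cpt_B(F)$ for the closed span of the operators $\ket{x}\bra{y}$, and $\otimes^{\h}$ for the Haagerup tensor product, which on $C^*$-correspondences is the usual interior tensor product \cite[8.2.11]{BLM}.

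\begin{definition}[\cite{KPW,CCH,Crisp}]
A \emph{local adjunction} between $C^*$-correspondences ${}_AF_B$ and ${}_BE_A$ is a conjugate-linear bijection $\phi:F\to E$, completely bounded together with its inverse, such that $\phi(axb)=b^*\phi(x)a^*$. We say that $F$ has \emph{finite index} if there is such a $\phi$ for which $A$ acts on $F$, and $B$ acts on $E$, by compact operators.
\end{definition}

For algebras without a unit we shall use the following substitute for Definition \ref{def:finite}. An \emph{operator bimodule} is a complete operator space with commuting, nondegenerate, completely contractive left and right actions.

\begin{definition}\label{def:type}
Let $A$ and $B$ be $C^*$-algebras. An operator $A$-$B$-bimodule $X$ is \emph{of finite type} if
\begin{enumerate}[\rm(1)]
\item for each $a\in A$ the map $x\mapsto ax$ is a limit, in the completely bounded norm, of finite sums $x\mapsto\sum_i x_if_i(x)$, where $x_i\in X$ and the $f_i:X\to B$ are completely bounded right $B$-module maps; and
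\item the same holds with the two sides interchanged.
\end{enumerate}
An \emph{extension of finite type} of $A$ is a non-zero operator $A$-bimodule $R$ of finite type, with completely bounded bimodule maps $m:R\otimes^{\h}_AR\to R$ and $\eta:A\to R$, such that $m$ is an associative product satisfying $\eta(a)r=ar$ and $r\eta(a)=ra$.
\end{definition}

\begin{remarks}\label{remarks}
\begin{enumerate}[\rm(1)]
\item Every Frobenius algebra over $A$, in the algebraic sense, is a finite extension. Likewise, if tensor product with ${}_AX_B$ has a two-sided adjoint, then $X$ and $\Hom_A(X,A)\cong\Hom_B(X,B)$ are finitely generated and projective on both sides \cite{Morita}. Definition \ref{def:finite} asks for neither projectivity nor self-duality.

\item Finite-index correspondences are of finite type. So is every operator bimodule $X$ having a left and a right adjoint in the $2$-category of operator bimodules, Haagerup tensor products and completely bounded maps. Indeed, a unit $\eta:A\to X\otimes^{\h}_BY$ and counit $\epsilon:Y\otimes^{\h}_AX\to B$ satisfy $ax=(\id\otimes\epsilon)(\eta(a)\otimes x)$, and $\eta(a)$ is a limit of finite sums of elementary tensors.

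\item A $C^*$-correspondence has finite index if and only if it has a conjugate in the sense of Longo and Roberts \cite[Section 4]{KPW}. If $A$ is simple then the centre of its multiplier algebra is $\C$. The finite-index correspondences from $A$ to $A$, with adjointable bimodule maps, therefore form a rigid $C^*$-tensor category with simple unit, which we denote by $\Corr_A$.

\item A bounded bimodule map $t:F\to F'$ of finite-index correspondences is adjointable. Indeed, $t\circ\ket{x}\bra{y}=\ket{tx}\bra{y}$, so $t\circ a$ is adjointable for each $a\in A$. Thus $\ip{tx}{ay}=\ip{x}{(t\circ a^*)^*y}$, and every element of $F'$ has the form $ay$ by the Cohen factorisation theorem.

\item A \emph{Frobenius $C^*$-algebra over $A$} is a $C^*$-algebra $C$, with a $*$-homomorphism from $A$ to its multiplier algebra and a positive bimodule map $\epsilon:C\to A$, such that $C=\overline{\epsilon(C)}\,C$ and such that $C\otimes^{\h}_AC$ has a bounded approximate identity for the product $(c_1\otimes c_2)(c_3\otimes c_4)=c_1\epsilon(c_2c_3)\otimes c_4$. We shall need only one fact about these: for each local adjunction $\phi:F\to E$, the map $\ket{x}\bra{y}\mapsto\ip{\phi(x)}{\phi(y)}$ makes $\Cpt_B(F)$ a Frobenius $C^*$-algebra over $A$ \cite[Proposition 3.5]{Crisp}.

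\item Our main theorem needs the simplicity of $A$. Let $A$ be the algebra of even functions in $C[-1,1]$, let $x$ be the coordinate function, and put $R=A+xA$. This is a semiprime extension, free of rank two. It has $\C[x]/(x^2)$ as a quotient, and hence has a maximal ideal different from its square. So it is not isomorphic to a $C^*$-algebra.

\item Finite generation on one side is not enough. Let $A$ be a countably decomposable type III factor, which is a simple $C^*$-algebra. Let $R\subseteq\ell^\infty(A)$ be the algebra of sequences $(a+b_k)_{k\geq 1}$ with $a,b_k\in A$ and $\sum_k b_k^*b_k$ bounded. If $s_1,s_2,\ldots\in A$ are isometries with orthogonal ranges, then $1$ and $(s_k^*)_k$ generate $R$ as a right $A$-module, since $b_k=s_k^*\sum_js_jb_j$. The algebra $R$ is semiprime, being a subdirect product of copies of $A$. Its centre $\C1+\ell^2$ has a maximal ideal different from its square, so $R$ is not isomorphic to a $C^*$-algebra.
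\end{enumerate}
\end{remarks}

\section{Finite bimodules in the injective envelope}\label{sec:envelope}

The algebraic model for this section is the notion of an integrally closed domain, with the injective envelope in the role of the field of fractions. It costs little to treat von Neumann algebras alongside simple $C^*$-algebras, and for that purpose we introduce a continuity condition, which will be automatic in the simple case.

Let $A$ and $B$ be unital $C^*$-algebras and let $X$ be a finite $A$-$B$-bimodule. We always choose \emph{generators} $x_1,\ldots,x_n$ that generate $X$ on each side separately. They give surjections $A^n\to X$ and $B^n\to X$, where $A^n$ consists of rows and $B^n$ of columns. Let $\|\cdot\|_l$ and $\|\cdot\|_r$ be the resulting quotient seminorms on $X$. Module maps lift to matrices, and so are bounded for these seminorms. In particular, a change of generators leads to equivalent seminorms. We call $X$ \emph{continuous} if $\|\cdot\|_l$ is equivalent to $\|\cdot\|_r$.

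\begin{theorem}\label{thm:integral}
Let $B$ be a simple unital $C^*$-algebra or a von Neumann algebra, and let $I(B)$ be its injective envelope. Every continuous finite $B$-sub-bimodule of $I(B)$ is contained in $B$.
\end{theorem}

\subsection{Background on completely positive maps and representations}

We abbreviate `unital completely positive' to `u.c.p.' Representations are unital $*$-representations on Hilbert spaces, and $\Adj(H,K)$ is the space of bounded operators from $H$ to $K$.

\begin{theorem}\label{thm:background}
Let $B$ be a unital $C^*$-algebra.
\begin{enumerate}[\rm(1)]
\item There is a unital $C^*$-algebra $I(B)\supseteq B$ such that u.c.p.\ maps into $I(B)$ extend from unital $C^*$-subalgebras to larger $C^*$-algebras, and such that the only u.c.p.\ map $I(B)\to I(B)$ fixing $B$ is the identity. The algebras $\Adj(H)$ have the same extension property.
\item A u.c.p.\ map $\theta$ satisfies $\theta(y)^*\theta(y)\leq\theta(y^*y)$. If equality holds, then $\theta(zy)=\theta(z)\theta(y)$ for all $z$. In particular, a u.c.p.\ extension of a representation of $B$ is a $B$-bimodule map.
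\item If $H$ is an irreducible representation of $B$, and $\xi,\zeta\in H$ satisfy $\|\zeta\|<\|\xi\|$, then $\zeta=b\xi$ for some $b\in B$ with $\|b\|<1$. The simple left $B$-modules are precisely the irreducible representations.
\item There is a universal constant $\gamma$ such that every bounded algebra homomorphism $\rho:B\to\Adj(H)$ satisfies
\[
\Big\|\sum_i\rho(b_i)^*\rho(b_i)\Big\|\leq\gamma\|\rho\|^4\Big\|\sum_ib_i^*b_i\Big\|
\]
for all finite families $b_i\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is due to Hamana \cite{Hamana} and Arveson, and (2) to Choi; see \cite[Chapters 3, 7 and 15]{Paulsen}. Part (3) is Kadison's transitivity theorem and a standard consequence of it \cite[II.6]{Blackadar}. Part (4) is a consequence of the noncommutative Grothendieck inequality; see \cite[Section 1]{Haagerup} or \cite[Chapter 7]{Pisier-book}, and cf.~\cite{Christensen}.
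\end{proof}

\subsection{Representations from finite bimodules}

The \emph{conjugate} of ${}_AX_B$ is the conjugate vector space $\overline X$, with $b\,\overline{x}\,a=\overline{a^*xb^*}$.

\begin{lemma}\label{lem:continuous}
Conjugates, quotients, finite direct sums and algebraic tensor products of continuous finite bimodules are continuous and finite. If $A$ and $B$ are simple, then every finite $A$-$B$-bimodule is continuous.
\end{lemma}

\begin{proof}
A finite bimodule $X$ is continuous if and only if, for each $x\in X$, the map $a\mapsto ax$ is bounded for $\|\cdot\|_r$ and the map $b\mapsto xb$ is bounded for $\|\cdot\|_l$. This makes the first assertion clear, except perhaps for tensor products. For those, write $ax\otimes x'=\sum_ix_i\otimes b_ix'$ with each $\|b_i\|$ at most a constant times $\|a\|$, and note that $z\mapsto x_i\otimes z$ is a right module map. The other side is symmetrical.

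For the second assertion we use a standard automatic continuity argument. The Hausdorff quotient of $(X,\|\cdot\|_r)$ is a Banach space, on which $A$ acts by bounded operators $\rho(a)$. By symmetry it suffices to show that $\rho$ is bounded, and we may assume that $A$ is infinite-dimensional. The elements $a$ for which $z\mapsto\rho(az)$ is bounded form a two-sided ideal of $A$. If $\rho$ is unbounded then this ideal is zero. Choose mutually orthogonal positive elements $a_1,a_2,\ldots$ of norm one, and then choose $z_k\in A$ with $\|z_k\|\leq2^{-k}$ and $\|\rho(a_k^2z_k)\|>k\|\rho(a_k)\|$. The element $z=\sum_ka_kz_k$ satisfies $a_kz=a_k^2z_k$, so $\|\rho(z)\|>k$ for all $k$, which is absurd.
\end{proof}

Let $H$ be a representation of $B$. We denote by $X(H)$ the quotient of the Hilbert space $H^n$ by the closure of the kernel of the surjection
\[
H^n\to X\otimes_BH,\qquad(\xi_i)\mapsto\sum_ix_i\otimes\xi_i.
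\]
Right module maps induce bounded operators on these spaces, so $X\mapsto X(H)$ is an additive functor of the right $B$-module $X$. In particular, $X(H)$ is a left $A$-module.

\begin{lemma}\label{lem:hilbert}
Let $X$ be a continuous finite $A$-$B$-bimodule. There is an integer $d\geq1$ with the following property. For each irreducible representation $H$ of $B$ there are a direct sum $K$ of at most $d$ irreducible representations of $A$, and an $A$-linear isomorphism $U:X(H)\to K$ with $\|U\|,\|U^{-1}\|\leq d$. If $A=B$, then the space of bimodule maps $X\to\Adj(H)$ has dimension at most $d$.
\end{lemma}

\begin{proof}
Choose $c\geq1$ with $c^{-1}\|\cdot\|_l\leq\|\cdot\|_r\leq c\|\cdot\|_l$, and fix a unit vector $\xi\in H$. By Theorem \ref{thm:background}(3), the map $x\mapsto x\otimes\xi$ carries the open unit ball of $(X,\|\cdot\|_r)$ onto that of $X(H)$. Composing with $A^n\to X$, we obtain a closed submodule $M\subseteq A^n$ and an $A$-linear isomorphism $A^n/M\to X(H)$ which, like its inverse, has norm at most $c$. Thus $A^n/M$ is reflexive. The weak$^*$ closure of $M$ in $(A^{**})^n$ is a left $A^{**}$-submodule, and so equals $(A^{**})^n(1-p)$ for a projection $p\in M_n(A^{**})$. Hence, isometrically,
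\[
A^n/M=(A^n/M)^{**}\cong(A^{**})^np.
\]

Regard the rows of a matrix $w\in M_n(A^{**})p$ as a vector in the Hilbert space $X(H)^n$, and let $|w|$ be the norm of that vector. Then $c^{-1}\|w\|\leq|w|\leq c\sqrt n\|w\|$. If $p=p_1+\cdots+p_k$ is a sum of non-zero orthogonal projections, then the parallelogram law gives
\[
kc^{-2}\leq\sum_j|p_j|^2=2^{-k}\sum_{\pm}\Big|\sum_j\pm p_j\Big|^2\leq c^2n.
\]
So $k\leq c^4n$, and when $k$ is as large as possible each $p_j$ is a minimal projection. The space $K_j=(A^{**})^np_j$ is then a Hilbert space, with $v^*w=\ip{v}{w}p_j$. It carries a normal representation of $A^{**}$ in which $vw^*$ acts as $\ket v\bra w$, so it is an irreducible representation of $A$. Take $K=\bigoplus_jK_j$. Since $\|v\|^2\leq\sum_j\|vp_j\|^2\leq k\|v\|^2$ for $v\in(A^{**})^np$, any integer $d\geq c^4n$ will do.

Finally, a bimodule map $\theta:X\to\Adj(H)$ is determined by the bounded $B$-linear map $X(H)\to H$, $x\otimes\zeta\mapsto\theta(x)\zeta$. The last assertion thus follows from Schur's lemma.
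\end{proof}

\subsection{Proof of Theorem \ref{thm:integral}}

For the moment $B$ may be any unital $C^*$-algebra. Let $Y\subseteq I(B)$ be a continuous finite sub-bimodule, with generators $y_1,\ldots,y_n$, and put
\[
\mathcal D\coloneqq\Big\{b\in B\ \Big|\ b\geq\sum_k(y_k-b_k)^*(y_k-b_k)\text{ for some }b_1,\ldots,b_n\in B\Big\}.
\]
We shall first find elements of $\mathcal D$ that are small at one pure state. We then use the bimodule structure to spread this estimate over an ideal.

\begin{lemma}\label{lem:local}
Let $\delta>0$, and let $a\in B$ be positive with $\|a\|=1$. There are a pure state $\omega$ of $B$ and an element $b\in\mathcal D$ with $\omega(a)>0$ and $\omega(b)<\delta$.
\end{lemma}

\begin{proof}
Choose irreducible representations $\pi_s:B\to\Adj(H_s)$ whose direct sum $\pi:B\to\Adj(H)$ is faithful. Let $\mathcal E_s$ be the set of u.c.p.\ maps $I(B)\to\Adj(H_s)$ extending $\pi_s$, and fix $\theta^0_s\in\mathcal E_s$. For $\theta\in\mathcal E_s$ define
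\[
T_s(\theta)\coloneqq\sum_k\Big(\theta(y_k^*y_k)-\theta(y_k^*)\theta^0_s(y_k)-\theta_s^0(y_k^*)\theta(y_k)+\theta_s^0(y_k^*)\theta(1)\theta_s^0(y_k)\Big).
\]
Given $\xi\in H_s$, transitivity provides $b_k\in B$ with $\pi_s(b_k)\xi=\theta_s^0(y_k)\xi$. For all $\theta\in\mathcal E_s$ we then have
\begin{equation}\label{eq:T}
\ip{\xi}{T_s(\theta)\xi}=\ip{\xi}{\theta(z)\xi},\qquad\text{where}\quad z=\sum_k(y_k-b_k)^*(y_k-b_k).
\end{equation}
In particular $T_s(\theta)\geq0$. Also $\|T_s(\theta)\|\leq4\sum_k\|y_k\|^2$.

The operator $T_s(\theta)$ depends linearly on the restriction of $\theta$ to
\[
Z=\lspan\{y^*y'\mid y,y'\in Y+B\},
\]
which is a continuous finite bimodule by Lemma \ref{lem:continuous}. By Lemma \ref{lem:hilbert} there is a $d$, independent of $s$, such that the operators $T_s(\theta)$ span a real vector space of dimension at most $d$. Among the bases of this space drawn from the bounded set $T_s(\mathcal E_s)$, choose one whose determinant has modulus at least half the supremum. By Cramer's rule every $T_s(\theta)$ has coordinates of modulus at most $2$ in this basis. Allowing repetitions, we thus obtain $\theta_s^1,\ldots,\theta_s^d\in\mathcal E_s$ such that
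\begin{equation}\label{eq:dominate}
T_s(\theta)\leq S_s\coloneqq2\sum_{i=1}^dT_s(\theta_s^i)\qquad\text{for all }\theta\in\mathcal E_s.
\end{equation}

Put $S=\bigoplus_sS_s\in\Adj(H)$ and $\theta^i=\bigoplus_s\theta_s^i$ for $0\leq i\leq d$. Let $P:\Adj(H)\to I(B)$ be a u.c.p.\ map with $P\pi=\id_B$. By Theorem \ref{thm:background}(1) we have $P\theta^i=\id$, so for every $y\in I(B)$,
\[
y^*y\leq P\big(\theta^i(y)^*\theta^i(y)\big)\leq P\theta^i(y^*y)=y^*y.
\]
Theorem \ref{thm:background}(2) now gives $P\big(\theta^i(y^*)\theta^j(y)\big)=y^*y$ for all $i$ and $j$. Consequently $P(S)=0$.

Since $P\pi(a)=a\neq0$, the inequality $S\geq\delta\pi(a)$ must fail. So there are an index $s$ and a unit vector $\xi\in H_s$ whose pure state $\omega$ satisfies
\[
0\leq\ip{\xi}{S_s\xi}<\delta\,\omega(a)\leq\delta.
\]
Let $z$ be as in \eqref{eq:T} for this $\xi$. Every state $\psi$ of $I(B)$ extending $\omega$ has the form $\ip{\xi}{\theta(\cdot)\xi}$ with $\theta\in\mathcal E_s$: compress its GNS representation to the cyclic subspace for $B$. Thus \eqref{eq:T} and \eqref{eq:dominate} give $\psi(z)<\delta$ for every such $\psi$. By the Hahn--Banach theorem, one of these extensions satisfies $\psi(z)=\inf\{\omega(b)\mid b\in B,\ b\geq z\}$. Hence some $b\geq z$ has $\omega(b)<\delta$.
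\end{proof}

Let $J_\delta$ be the closed ideal of $B$ generated by the positive parts $(\delta-b)_+$, for $b\in\mathcal D$. In Lemma \ref{lem:local}, the irreducible representation associated with $\omega$ annihilates neither $a$ nor $J_\delta$, so $aJ_\delta\neq0$. As $a$ was arbitrary, \emph{the ideal $J_\delta$ is essential}.

Since $Y$ is continuous, there is a constant $\kappa\geq1$ such that for each $b\in B$ we can write
\begin{equation}\label{eq:kappa}
y_kb=\sum_jc_{kj}y_j,\qquad\text{with }c\in M_n(B)\text{ and }\|c\|\leq\kappa\|b\|.
\end{equation}

\begin{lemma}\label{lem:global}
For all $k$ and all $a\in J_\delta$ we have $\dist(y_ka,B)\leq\kappa^2\sqrt{\gamma\delta}\,\|a\|$.
\end{lemma}

\begin{proof}
Let $f$ be a functional of norm one on $I(B)$ that vanishes on $B$. Write $f=\ip{\xi}{\sigma(\cdot)\zeta}$ for a representation $\sigma$ of $I(B)$ and unit vectors $\xi,\zeta$. Let $e$ be the projection onto $K=\overline{\sigma(J_\delta)\zeta}$. Then $e$ commutes with $\sigma(B)$, and $e\xi=0$. We suppress $\sigma$ when $B$ acts on $K$. The formula $\Phi(y)=(1-e)\sigma(y)|_K$ defines a $B$-bimodule map that vanishes on $B$. Put
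\[
t\coloneqq\sum_k\Phi(y_k)^*\Phi(y_k)\in\Adj(K).
\]
For $a\in J_\delta$ we have $|f(y_ka)|=|\ip{\xi}{\Phi(y_k)\sigma(a)\zeta}|\leq\|t\|^{1/2}\|a\|$. By the Hahn--Banach theorem it suffices to prove that $t\leq\gamma\kappa^4\delta$.

Using $\Phi(y_k)=\Phi(y_k-b_k)$, and then using \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:t}
t\leq b\quad(b\in\mathcal D)\qquad\text{and}\qquad b^*tb\leq\kappa^2\|b\|^2t\quad(b\in B).
\end{equation}
Fix $\lambda>0$. The second inequality also holds for $t+\lambda$, so
\[
\rho(b)\coloneqq(t+\lambda)^{-1/2}\,b\,(t+\lambda)^{1/2}
\]
defines a homomorphism $B\to\Adj(K)$ of norm at most $\kappa$. Consider a finite sum $u=\sum_iw_i^*w_i\leq1$, where $w_i\in(\delta-b_i)_+B$ and $b_i\in\mathcal D$. We have
\begin{equation}\label{eq:key}
\frac{u}{\delta+\lambda}\leq\sum_iw_i^*(b_i+\lambda)^{-1}w_i\leq\sum_iw_i^*(t+\lambda)^{-1}w_i\leq\gamma\kappa^4(t+\lambda)^{-1}.
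\end{equation}
Here the first inequality is functional calculus, the second comes from \eqref{eq:t}, and the third is Theorem \ref{thm:background}(4) applied to $\rho$.

Now let $v$ range over the directed cone of all finite sums $\sum_iv_i^*v_i$ with $v_i\in(\delta-b_i)_+B$ and $b_i\in\mathcal D$. The element $u=v(1+v)^{-1}$ has the form just considered, with $w_i=v_i(1+v)^{-1/2}$. These elements increase with $v$, and their strong limit on $K$ dominates the support projection of every $v$. Since $J_\delta$ acts nondegenerately on $K$, the limit is $1$. Thus \eqref{eq:key} gives $t+\lambda\leq\gamma\kappa^4(\delta+\lambda)$, and we let $\lambda\to0$.
\end{proof}

If $B$ is simple then $J_\delta=B$. Taking $a=1$ and letting $\delta\to0$ shows that each $y_k$ lies in $B$.

Suppose instead that $B$ is a von Neumann algebra. Fix $y=y_k$ and $\beta>\kappa^2\sqrt{\gamma\delta}$. For each contraction $a\in J_\delta$ choose $b_a\in B$ with $\|ya-b_a\|\leq\beta$. Let $b$ be a weak$^*$ cluster point of the elements $b_u$, as $u$ runs through a contractive approximate identity for $J_\delta$. From
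\[
\|b_ua-b_a\|\leq2\beta+\|y\|\,\|ua-a\|
\]
we get $\|ba-b_a\|\leq2\beta$, and so $\|(y-b)a\|\leq3\beta$. As $J_\delta$ is essential, $B$ has a faithful representation $\pi$ that is nondegenerate on $J_\delta$. A u.c.p.\ extension $\theta$ of $\pi$ to $I(B)$ is isometric, since it has a u.c.p.\ left inverse by Theorem \ref{thm:background}(1). Therefore
\[
\|y-b\|=\sup_a\|\theta(y-b)\pi(a)\|\leq3\beta.
\]
Letting $\delta$ and $\beta$ tend to zero completes the proof of Theorem \ref{thm:integral}.\qed

\section{$C^*$-correspondences from finite bimodules}\label{sec:corr}

A finite bimodule between matrix algebras is a direct sum of copies of a space of rectangular matrices. It is thus projective on both sides, completely reducible, and equipped with the inner product $x^*y$. We are going to show that these properties hold over all simple unital $C^*$-algebras.

\begin{theorem}\label{thm:bimodules}
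Let $A$ and $B$ be simple unital $C^*$-algebras and let $X$ be a finite $A$-$B$-bimodule.
\begin{enumerate}[\rm(1)]
\item $X$ is projective on both sides, and is a finite direct sum of simple bimodules.
\item $X$ has a $B$-valued inner product making it a $C^*$-correspondence of finite index.
\item Forgetting the inner product is an equivalence from the category of finite-index correspondences and adjointable bimodule maps to the category of finite bimodules and all bimodule maps. It carries $\otimes^{\h}$ to the algebraic tensor product.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:bimodules}}

By an \emph{invariant form} on ${}_AX_B$ we mean a positive semidefinite $B$-valued inner product satisfying $\ip{ax}{x'}=\ip{x}{a^*x'}$. By the Cauchy--Schwarz inequality, the null vectors of an invariant form constitute a sub-bimodule. In the next two results $A$ is any unital $C^*$-algebra, $B$ is a simple unital $C^*$-algebra or a von Neumann algebra, and $X$ is a continuous finite $A$-$B$-bimodule.

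\begin{lemma}\label{lem:form}
Let $H$ be a faithful representation of $B$, let $K$ be a representation of $A$, and let $\iota:X\to\Adj(H,K)$ be a bimodule map. If $P:\Adj(H)\to I(B)$ is a u.c.p.\ map fixing $B$, then $\ip{x}{x'}\coloneqq P(\iota(x)^*\iota(x'))$ is an invariant form on $X$.
\end{lemma}

\begin{proof}
The only issue is whether the values lie in $B$. They span a sub-bimodule of $I(B)$ that is a quotient of $\overline X\otimes_AX$, so Lemma \ref{lem:continuous} and Theorem \ref{thm:integral} apply.
\end{proof}

For each irreducible $H$, Lemma \ref{lem:hilbert} supplies a bimodule map and a surjective operator
\begin{equation}\label{eq:iota}
\begin{aligned}
&\iota:X\to\Adj(H,K),\qquad\iota(x)\xi=U(x\otimes\xi),\\
&V=[\,\iota(x_1)\ \cdots\ \iota(x_n)\,]:H^n\to K.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:projective}
If $X$ is projective over $B$, then $X$ admits the structure of a $C^*$-correspondence.
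\end{proposition}

\begin{proof}
The kernel of $B^n\to X$ is a direct summand, so it equals $(1-p)B^n$ for a projection $p\in M_n(B)$. Choose irreducible representations $H_s$ of $B$ with faithful direct sum $H$, and let $\iota$ and $V$ be the direct sums of the corresponding maps \eqref{eq:iota}. Since $X(H_s)=pH_s^n$, the uniform bounds in Lemma \ref{lem:hilbert} show that these sums are bounded and that $d^{-2}p\leq V^*V\leq d^2p$. The invariant form of Lemma \ref{lem:form} has Gram matrix $g=[\ip{x_i}{x_j}]=P(V^*V)$, with $P$ applied entrywise. Hence $d^{-2}p\leq g\leq d^2p$. The form is therefore definite, and $X\cong pB^n$ is complete in the associated norm.
\end{proof}

From now on $A$ and $B$ are simple, so that all finite bimodules are continuous. Let $\ell(X)$ be the largest length of the $A$-module $X(H)$, as $H$ ranges over the irreducible representations of $B$. This is finite by Lemma \ref{lem:hilbert}. If $X\neq0$ then $\ell(X)>0$. Indeed, the finitely generated right $B$-module $X$ has a simple quotient, which is the dual of an irreducible representation $H$, and evaluation gives a non-zero functional on $X(H)$.

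\begin{lemma}\label{lem:simple}
A finite bimodule that is simple as a bimodule is projective on both sides.
\end{lemma}

\begin{proof}
Choose an irreducible $H$ with $X(H)\neq0$, and take $\iota$, $V$ and $K$ as in \eqref{eq:iota}. The representation $K$ of the simple algebra $A$ is faithful. Lemma \ref{lem:form}, applied to the map $\overline x\mapsto\iota(x)^*$, gives an $A$-valued invariant form on $\overline X$ with
\[
\sum_i\ip{\overline{x_i}}{\overline{x_i}}=P(VV^*).
\]
Since $V$ is surjective, $VV^*$ is invertible, and so this form is non-zero. Its null space is a proper sub-bimodule, so the form is definite. By symmetry $X$ has a definite $B$-valued invariant form, and it suffices to deduce that $X$ is projective over $B$.

Let $g\in M_n(B)$ be the Gram matrix of the latter form. By definiteness, the kernel of $B^n\to X$ is the kernel of $g$. Let $K'$ be the Hausdorff completion of $X\otimes_BH$ for the inner product $\ip{x\otimes\xi}{x'\otimes\xi'}=\ip{\xi}{\ip{x}{x'}\xi'}$. This is a representation of $A$. The natural map $W:H^n\to K'$ satisfies $W^*W=g$, and it factors as $W=QV$ for a bounded $A$-linear map $Q:K\to K'$. The operator $Q^*Q$ belongs to the commutant of $A$ on $K$, which is finite-dimensional. So $Q$, and hence $W$, has closed range. Since $H$ is faithful, $0$ is not an accumulation point of the spectrum of $g$. The support projection $p$ of $g$ thus lies in $M_n(B)$, and $X\cong pB^n$.
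\end{proof}

We now show, by induction on $\ell(X)$, that every finite bimodule has a finite composition series whose factors are finite bimodules. A non-zero $X$ is finitely generated, and so has a maximal proper sub-bimodule $X'$. By Lemma \ref{lem:simple} the sequence $0\to X'\to X\to X/X'\to0$ splits on each side. Hence $X'$ is finite, and for every irreducible $H$ the sequence
\[
0\to X'(H)\to X(H)\to(X/X')(H)\to0
\]
is exact. The last term is non-zero, because $X/X'$ is a non-zero projective $B$-module and $H$ is faithful. Thus $\ell(X')<\ell(X)$, which completes the induction.

By the Jordan--H\"older theorem and Lemma \ref{lem:simple}, all sub-bimodules and quotients of $X$ are finite, and projective on both sides. Proposition \ref{prop:projective} makes $X$ a $C^*$-correspondence. Being finitely generated and projective, it has a finite \emph{frame}, that is, elements $u_i$ with $\sum_i\ket{u_i}\bra{u_i}=\id$. Every $B$-linear map $t$ from $X$ to a Hilbert $B$-module is then adjointable and compact, since $t=\sum_i\ket{tu_i}\bra{u_i}$. Each sub-bimodule of $X$ is the range of a $B$-linear idempotent, so it has an orthogonal complement, which is again a sub-bimodule. This proves (1).

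In the same way $\overline X$ is a $C^*$-correspondence, and both left actions are by compact operators. The conjugation map $\phi:X\to\overline X$ is completely bounded, because $\phi(x)=\sum_i\ip{x}{u_i}\phi(u_i)$. By symmetry so is its inverse, which proves (2).

Conversely, the identity operators on a finite-index correspondence and on its local adjoint are compact, so the underlying bimodule is finite and projective on both sides \cite[8.1.27]{BLM}. We have seen that all bimodule maps are adjointable. Finally, the algebraic and Haagerup tensor products of $pB^n$ with a correspondence $F$ both equal $pF^n$. This proves (3).\qed

\subsection{Algebras without a unit}

\begin{theorem}\label{thm:nonunital-bimodules}
Let $A$ and $B$ be simple $C^*$-algebras. Every operator $A$-$B$-bimodule of finite type is completely boundedly isomorphic to a $C^*$-correspondence of finite index.
\end{theorem}

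\begin{proof}
Let $X$ be of finite type, and write $\tilde A$, $\tilde B$, $\tilde X$ for the minimal tensor products of $A$, $B$, $X$ with the Cuntz algebra $\mathcal O_2$. Representing $X$ concretely \cite[3.3.1]{BLM} shows that $\tilde X$ is an operator $\tilde A$-$\tilde B$-bimodule. It is of finite type, as one sees by considering elementary tensors. The algebras $\tilde A$ and $\tilde B$ are simple and purely infinite \cite[Section 4.1]{Rordam}, so they contain non-zero projections $p$ and $q$. Put
\[
A_0=p\tilde Ap,\qquad B_0=q\tilde Bq,\qquad X_0=p\tilde Xq.
\]

Choose a map $T=\sum_ix_if_i$ on $\tilde X$, as in Definition \ref{def:type}, at distance less than $1$ from left multiplication by $p$. We may replace $x_i$ by $px_i$. Since $\tilde Xq\tilde B$ spans a dense subspace of $\tilde X$, we may also arrange, after a small perturbation, that $x_i\in X_0$ and $f_i(\tilde X)\subseteq q\tilde B$. Then $T$ restricts to an invertible $B_0$-linear operator on $X_0$, and
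\begin{equation}\label{eq:dualbasis}
x=\sum_iT^{-1}(x_i)f_i(x)\qquad(x\in X_0).
\end{equation}
Together with the symmetrical argument, this shows that $X_0$ is a finite $A_0$-$B_0$-bimodule. Theorem \ref{thm:bimodules} makes it a $C^*$-correspondence $F_0$. The identity map $X_0\to F_0$ is completely bounded by \eqref{eq:dualbasis}, and its inverse is completely bounded because $F_0$ has a finite frame.

The projections $p$ and $q$ are full, so the standard properties of the Haagerup tensor product \cite[3.4.6, 3.4.10, 8.2.15]{BLM} give completely bounded isomorphisms
\[
\tilde X\cong\tilde Ap\otimes^{\h}_{A_0}X_0\otimes^{\h}_{B_0}q\tilde B\cong\tilde Ap\otimes^{\h}_{A_0}F_0\otimes^{\h}_{B_0}q\tilde B.
\]
The right-hand side is a $C^*$-correspondence, and we transfer its inner product to $\tilde X$. For $x,x'\in X$ and $o\in\mathcal O_2$, the element $z=\ip{x\otimes1}{x'\otimes1}$ satisfies
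\[
z(1\otimes o)=\ip{x\otimes1}{x'\otimes o}=\ip{x\otimes o^*}{x'\otimes1}=(1\otimes o)z.
\]
All slices of $z$ by functionals on $B$ are therefore central in $\mathcal O_2$, and hence scalar. So $z\in B\otimes1$. Thus $X\cong X\otimes1$ is a $C^*$-correspondence $F$ from $A$ to $B$, with matrix norms uniformly equivalent to the given ones.

An approximate identity $(u_\alpha)$ for $\Cpt_B(F)$ satisfies $u_\alpha S\to S$ in norm for every map $S=\sum_ix_if_i$ on $F$. Hence $u_\alpha a\to a$ for each $a\in A$, and $A$ acts by compact operators. The same argument applies to the adjoint operator bimodule $X^\star$, and yields a correspondence ${}_BE_A$ with compact left action. The composite $F\cong X\to X^\star\cong E$ is a local adjunction.
\end{proof}

\begin{remark}
In view of Remarks \ref{remarks}(1)--(3), Theorems \ref{thm:bimodules} and \ref{thm:nonunital-bimodules} determine the two-sided adjunctions between simple $C^*$-algebras in two $2$-categories whose definitions involve no inner products: that of algebraic bimodules, in the unital case, and that of operator bimodules. In both, a bimodule has a two-sided adjoint precisely when it is isomorphic to a finite-index correspondence.
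\end{remark}

\subsection{Similarity of homomorphisms, and unitarity of tensor categories}

\begin{corollary}\label{cor:similarity}
Let $\rho:A\to B$ be a unital algebra homomorphism of unital $C^*$-algebras, such that $B$ is finitely generated as a left $\rho(A)$-module. Suppose either that $A$ and $B$ are simple, or that $\rho$ is bounded and $B$ is simple or a von Neumann algebra. Then $s\rho(\cdot)s^{-1}$ is a $*$-homomorphism for some positive invertible $s\in B$.
\end{corollary}

\begin{proof}
The finite bimodule ${}_AB_B$ is continuous, by Lemma \ref{lem:continuous} in the first case and by the open mapping theorem in the second. The inner product given by Proposition \ref{prop:projective} has the form $x^*gx'$ with $g\geq0$, and $g$ is invertible by completeness. Invariance says that $\rho(a)^*g=g\rho(a^*)$, so we may take $s=g^{1/2}$.
\end{proof}

\begin{corollary}\label{cor:categories}
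Let $\mathsf D$ be a $\C$-linear abelian rigid monoidal category, admitting a fully faithful linear monoidal functor to the category of algebraic bimodules over a simple unital $C^*$-algebra $A$. Then $\mathsf D$ is monoidally equivalent to a rigid $C^*$-tensor category.
\end{corollary}

\begin{proof}
Bimodules with left and right duals are finite. By Theorem \ref{thm:bimodules}, $\mathsf D$ is thus equivalent to a full monoidal subcategory of $\Corr_A$.
\end{proof}

Conversely, every countably generated rigid $C^*$-tensor category with simple unit admits such a functor, with $A$ a $\mathrm{II}_1$ factor \cite{BHP}. So the condition in Corollary \ref{cor:categories} characterises the unitarisable fusion categories.

\section{Frobenius $C^*$-algebras from finite extensions}\label{sec:frob}

The classical model for this section consists of two theorems of Wedderburn: a finite-dimensional complex algebra splits over its radical, and the complement is a product of matrix algebras. Together they form the case $A=\C$ of the following result.

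\begin{theorem}\label{thm:main}
Let $R$ be a finite extension of a simple unital $C^*$-algebra $A$, and let $J$ be the Jacobson radical of $R$.
\begin{enumerate}[\rm(1)]
\item $J$ is nilpotent, and $R=C\oplus J$ for a subalgebra $C\supseteq A$.
\item $C$ has an involution and a norm making it a finite direct sum of simple $C^*$-algebras, with $A$ as a $C^*$-subalgebra. There is a conditional expectation $\epsilon:C\to A$ of finite Watatani index, for which $C$ is a Frobenius $C^*$-algebra over $A$.
\item Any two $C^*$-algebra involutions on $C$ that extend the involution of $A$ are conjugate by an invertible element of $C$ commuting with $A$.
\end{enumerate}
In particular, $R$ is isomorphic to a $C^*$-algebra if and only if it is semiprime.
\end{theorem}

\begin{theorem}\label{thm:nonunital-main}
Let $A$ be a simple $C^*$-algebra. Every semiprime extension of finite type of $A$ is completely boundedly isomorphic, as an algebra and an $A$-bimodule, to a Frobenius $C^*$-algebra over $A$.
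\end{theorem}

\subsection{Background on algebras in $C^*$-tensor categories}

Let $\mathsf C$ be a rigid $C^*$-tensor category with simple unit $\mathbf 1$, closed under finite direct sums and subobjects. We treat it as strict. We need the following facts from \cite{LR}; see also \cite[Chapter 2]{NT}. The category is semisimple, with finite-dimensional morphism spaces. Each algebra $\End(M)$ carries a faithful positive trace $\Tr$, and $\Tr(fg)=\Tr(gf)$ for all $f:M\to N$ and $g:N\to M$. For each object $V$ there are a conjugate $\overline V$ and a standard coevaluation $r_V:\mathbf 1\to\overline V\otimes V$. The partial trace of $g:V\otimes N\to V\otimes M$ is
\[
\Tr_V(g)\coloneqq(r_V^*\otimes\id_M)(\id_{\overline V}\otimes g)(r_V\otimes\id_N):N\to M,
\]
and it satisfies
\begin{equation}\label{eq:partial}
\Tr\big(g\,(\id_V\otimes f)\big)=\Tr\big(\Tr_V(g)\,f\big)\qquad\text{for all }f:M\to N.
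\end{equation}

An algebra $(R,m,\eta)$ in $\mathsf C$ is \emph{separable} if $m:R\otimes R\to R$ has a right inverse that is an $R$-bimodule map. We shall use the main theorem of \cite{GYZ} in the following form.

\begin{theorem}[Giorgetti--Yuan--Zhao]\label{thm:GYZ}
Every separable algebra in $\mathsf C$ is isomorphic to an algebra $(R,m,\eta)$ for which $mm^*=\id$ and $m^*$ is an $R$-bimodule map.
\end{theorem}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:nonunital-main}}

\begin{proposition}\label{prop:separable}
An algebra $R$ in $\mathsf C$ that has no non-zero nilpotent two-sided ideal is separable.
\end{proposition}

\begin{proof}
We work with the free right $R$-modules $V\otimes R$. Call a module map $f:M\to N$ between free modules \emph{negligible} if $\Tr(gf)=0$ for all module maps $g:N\to M$. Negligible maps are closed under sums, and under composition with module maps of free modules. They are also closed under $f\mapsto\id_V\otimes f$, by \eqref{eq:partial}, since $\Tr_V$ takes module maps to module maps. A negligible endomorphism $f$ is nilpotent. Otherwise some polynomial in $f$ without constant term would be a non-zero negligible idempotent; but a non-zero idempotent is similar to a non-zero projection, and so has positive trace.

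We claim that all negligible maps are zero. Choose a negligible map $j:U\otimes R\to R$ whose image $J$ has the greatest possible length. Taking direct sums shows that $J$ contains the image of every negligible map into $R$. It is a right ideal, and it is a left ideal because $m(\id_R\otimes j)$ is negligible. The powers of $J$ decrease, and so stabilise at an ideal $I$ with $IJ=I$. Let $\mu:I\otimes R\to I$ be the multiplication. The map
\[
\mu(\id_I\otimes j):I\otimes U\otimes R\to I
\]
is an epimorphism, so it has a right inverse in $\mathsf C$. Extend this right inverse to a module map $g:I\otimes R\to I\otimes U\otimes R$. Then $\mu\circ(\id_I\otimes j)g=\mu$. The endomorphism $(\id_I\otimes j)g$ is negligible, hence nilpotent, and so $\mu=0$. Thus $I=0$, which means that $J$ is nilpotent, and our hypothesis gives $J=0$. Now if $f:M\to V\otimes R$ is negligible, then so is $(r_V^*\otimes\id_R)(\id_{\overline V}\otimes f):\overline V\otimes M\to R$. This map therefore vanishes, and the conjugate equations give $f=0$, as claimed.

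The trace pairing on module maps between free modules is thus perfect. So for each morphism $f:M\to N$ in $\mathsf C$ between free modules there is a unique module map $\mathbb E(f):M\to N$ such that
\[
\Tr\big(g\,\mathbb E(f)\big)=\Tr(gf)\qquad\text{for all module maps }g:N\to M.
\]
By uniqueness, $\mathbb E$ fixes module maps and commutes with composition by module maps on either side. By \eqref{eq:partial}, $\mathbb E(\id_V\otimes f)=\id_V\otimes\mathbb E(f)$. Consider the right module map $\Delta=\mathbb E(\id\otimes\eta):R\to R\otimes R$. We have $m\Delta=\mathbb E(\id)=\id$, and
\[
\Delta m=\mathbb E\big((\id\otimes\eta)m\big)=\mathbb E\big((m\otimes\id)(\id\otimes\id\otimes\eta)\big)=(m\otimes\id)(\id\otimes\Delta).
\]
So $\Delta$ is also a left module map, and $R$ is separable.
\end{proof}

\begin{lemma}\label{lem:realise}
Let $A$ be a simple $C^*$-algebra and let $R$ be a non-zero algebra in $\Corr_A$ that is semiprime as a ring. Then $R$ is completely boundedly isomorphic to a Frobenius $C^*$-algebra over $A$, in such a way that $\eta:A\to R$ is a $*$-homomorphism. If $A$ is unital, then the structure map $\epsilon$ may be taken to be a conditional expectation of finite Watatani index.
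\end{lemma}

\begin{proof}
By Proposition \ref{prop:separable} and Theorem \ref{thm:GYZ} we may assume that $m^*$ is an $R$-bimodule map. Let $L(r)\in\Adj_A(R)$ be left multiplication by $r$. Its adjoint is the composite of $m^*$ with the map $x\otimes y\mapsto\ip{r}{x}y$, and so $L(r)^*$ commutes with right multiplications. By the Cohen factorisation theorem we can write $r=ar'$ with $a\in A$ and $r'\in R$, and then
\[
L(r)^*x=L(r')^*\big(\eta(a^*)x\big)=\big(L(r')^*\eta(a^*)\big)x.
\]
So $L(R)$ is a $*$-subalgebra of $\Adj_A(R)$. The map $L$ is completely bounded because $m$ is, and it is completely bounded below because $L(r)\circ\eta=\ket r:A\to R$. Thus $L$ identifies $R$ with a $C^*$-algebra $C$, and $L\eta$ is the given $*$-homomorphism $A\to\Adj_A(R)$.

The bimodule map $\epsilon=\eta^*:R\to A$ satisfies
\[
\ip{r}{r'}=\eta^*L(r)^*r'=\epsilon(r^*r').
\]
The map $r\mapsto r^*$ is a local adjunction from ${}_AC_C$ to ${}_CR_A$. By Remarks \ref{remarks}(5), $C=\Cpt_C(C)$ is a Frobenius $C^*$-algebra with structure map $\epsilon$.

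If $A$ is unital then $\epsilon(1)$ is a non-zero positive central element of $A$, so after rescaling the inner product we have $\epsilon(1)=1$. A finite frame for $R$ satisfies $r=\sum_iu_i\epsilon(u_i^*r)$, and so is a quasi-basis in the sense of \cite{Watatani}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonunital-main}]
By Theorem \ref{thm:nonunital-bimodules} we may assume that $R$ is an object of $\Corr_A$. The maps $m$ and $\eta$ are adjointable by Remarks \ref{remarks}(4), so Lemma \ref{lem:realise} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bimodules} the bimodule $R$ has finite length, so $R$ has a largest nilpotent ideal $J_0$. The quotient $Q=R/J_0$ is a semiprime finite extension of $A$, and Theorem \ref{thm:bimodules} makes it an algebra in $\Corr_A$. By Lemma \ref{lem:realise} it is a $C^*$-algebra. Its Jacobson radical is therefore zero, so $J_0=J$.

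Each ideal $I$ of $Q$ is a sub-bimodule, and hence is closed and finitely generated over $A$. By the open mapping theorem, left multiplication by an approximate identity for $I$ converges in operator norm to $\id_I$, so $I$ has a unit. Every ideal of $Q$ is thus a direct factor, and $Q$ is a finite direct sum of simple $C^*$-algebras. Parts (1) and (2) will follow once we have split the quotient map $R\to Q$ by a homomorphism fixing $A$.

Here the classical argument applies. Suppose first that $J^2=0$, so that $J$ is a $Q$-bimodule. By complete reducibility there is an $A$-bimodule section $s:Q\to R$ that fixes $A$. The map $f(x,y)=s(x)s(y)-s(xy)$ is an $A$-bimodule map $Q\otimes_AQ\to J$, and associativity gives
\[
xf(y,z)-f(xy,z)+f(x,yz)-f(x,y)z=0.
\]
By Proposition \ref{prop:separable} there is an element $\sum_ie_i\otimes e_i'\in Q\otimes_AQ$ that commutes with $Q$ and satisfies $\sum_ie_ie_i'=1$. Put $g(x)=\sum_if(x,e_i)e_i'$. Setting $z=e_i$ above, multiplying on the right by $e_i'$ and summing, we get
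\[
f(x,y)=xg(y)-g(xy)+g(x)y.
\]
So $s-g$ is a multiplicative section, and it fixes $A$ because $f(a,\cdot)=0$. In general we first split $R/J^2$. The preimage in $R$ of the resulting copy of $Q$ is a finite extension of $A$ with radical $J^2$, and we finish by induction on the order of nilpotence.

For (3), let $*$ and $\dagger$ be two such involutions. Central idempotents are self-adjoint for both, so we can apply Corollary \ref{cor:similarity} to the identity map of each simple summand of $C$. This gives a positive invertible element $s$ of $(C,*)$ such that $c\mapsto scs^{-1}$ is a $*$-isomorphism $(C,\dagger)\to(C,*)$. Thus $c^\dagger=s^{-2}c^*s^2$. Since the involutions agree on $A$, the element $s^2$, and hence $s$, commutes with $A$.
\end{proof}

\subsection{Rings that are automatically $C^*$-algebras}

Theorem \ref{thm:main} passes from a $C^*$-algebra to a larger ring. Combined with the endomorphism-ring construction, it also applies to smaller rings.

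\begin{corollary}
Let $A$ be a simple unital $C^*$-algebra and let $R$ be a simple unital algebra. Suppose that there is a non-zero $R$-$A$-bimodule $X$ whose tensor product functor has a two-sided adjoint. Then $R$ is isomorphic to a $C^*$-algebra, and $X$ to a $C^*$-correspondence of finite index. If $R$ is a subalgebra of $A$ over which $A$ is a Frobenius algebra, then $sRs^{-1}$ is a $C^*$-subalgebra of $A$ for some invertible $s\in A$.
\end{corollary}

\begin{proof}
By Remarks \ref{remarks}(1), the algebra $S=\End_R(X)^{\mathrm{op}}\cong\Hom_R(X,R)\otimes_RX$ is a finite extension of $A$. A non-zero finitely generated projective module over a simple ring is a generator, so $S$ is Morita equivalent to $R$, and is therefore simple. By Theorem \ref{thm:main} it is a $C^*$-algebra. Hence $R\cong pM_n(S)p$ for a projection $p$, and Theorem \ref{thm:bimodules} applies to $X$. For the last assertion take $X={}_RA_A$ and use Corollary \ref{cor:similarity}.
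\end{proof}

\begin{corollary}
Every simple finite extension $R$ of a $\mathrm{II}_1$ factor $A$ is a $\mathrm{II}_1$ factor containing $A$ as a subfactor of finite index. In particular, the von Neumann dimension of the projective module $R_A$ lies in $\{4\cos^2(\pi/k)\mid k\geq3\}\cup[4,\infty)$.
\end{corollary}

\begin{proof}
We use the notation of Lemma \ref{lem:realise}. The algebra $\Adj_A(R)\cong pM_n(A)p$ is a $\mathrm{II}_1$ factor, and $L|_A$ preserves the normalised traces, so it is normal. The $*$-algebra $L(R)$ is the set of fixed points of the weak$^*$ continuous map
\[
t\mapsto L(t(1))=\sum_iL(u_i)L\big(\ip{u_i}{t(1)}\big).
\]
It is therefore a finite von Neumann algebra, and it is a $\mathrm{II}_1$ factor because it is simple and contains $A$. Since $L^2(R)\cong R\otimes_AL^2(A)$, the index $[R:A]$ is the dimension of $R_A$, and Jones's theorem \cite{Jones} applies.
\end{proof}

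\begin{corollary}
Let $\mathcal H$ be a finite-dimensional semisimple Hopf algebra, and let $A$ be a simple unital $C^*$-algebra that is an $\mathcal H$-module algebra. Then the smash product $A\#\mathcal H$ and the algebra of invariants $A^{\mathcal H}$ are isomorphic to $C^*$-algebras. No involution on $\mathcal H$ is assumed.
\end{corollary}

\begin{proof}
The smash product is free of finite rank over $A$ on both sides. Its radical $J$ is an $A$-module summand by Theorem \ref{thm:bimodules}, and hence an $A\#\mathcal H$-module summand by Maschke's theorem for smash products \cite[Section 7.4]{Montgomery}. So the nilpotent ideal $J$ is generated by an idempotent, and is zero. Thus $A\#\mathcal H$ is a $C^*$-algebra by Theorem \ref{thm:main}. If $e\in\mathcal H$ is the idempotent integral then $A^{\mathcal H}\cong e(A\#\mathcal H)e$ \cite[Section 4.3]{Montgomery}, and $e$ is similar to a projection.
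\end{proof}

\end{document}
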